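\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\form}{\mathscr{E}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\taui}{\iint_\tau}

\begin{document}

\title{Eigenvalues of the fractional Laplace operator \\ in arbitrary sets: an expansion at the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Hadamard's first-order formula for the eigenvalues of $(-\Delta)^{\alpha/2}$ at the unit ball $D \subset \R^d$ is valid for \emph{every} open set $\Omega$ with $|\Omega| = |D|$, with an error bounded by a multiple of the Faber--Krahn deficit $\delta = \lambda_0(\Omega) - \lambda_0(D)$. No regularity of $\Omega$ is assumed. It follows that, as $\delta \to 0$, each eigenvalue moves by $O(\delta^{1/2})$, while simple eigenvalues and sums over multiple eigenvalues move by $O(\delta)$. Both exponents are optimal. A reverse Kohler-Jobin inequality is another consequence. The upper bounds come from the Rayleigh--Ritz method, with trial functions transplanted from the ball by means of the torsion function of $\Omega$. The lower bounds are deduced from the upper ones and an isoperimetric inequality for the heat trace. Free boundary regularity is not used.
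\end{abstract}

\noindent {\it Keywords}: Fractional Laplace operator, eigenvalues, unit ball, Hadamard formula, Faber--Krahn inequality, stability

\smallskip
\noindent {\it 2020 Mathematics Subject Classification}: 35P15, 35R11, 49Q10, 47A75

\section{Introduction and main results}
\label{sec:intro}

Let $d \ge 2$, $0 < \alpha < 2$ and $s = \alpha/2$. The \emph{fractional Laplace operator} $L = (-\Delta)^{\alpha/2}$ is given by
\[
 L f(x) = \mathrm{p.v.}\!\int_{\R^d} (f(x) - f(y)) K(x - y) \, dy , \qquad K(z) = \frac{2^\alpha \Gamma(\frac{d + \alpha}{2})}{\pi^{d/2} |\Gamma(-\frac{\alpha}{2})|} \, |z|^{-d-\alpha} .
\]
For an open set $\Omega \subset \R^d$ of finite measure, the problem
\[
 L \ph = \lambda \ph \quad \text{in } \Omega, \qquad \ph = 0 \quad \text{in } \R^d \setminus \Omega
\]
has eigenvalues $0 < \lambda_0(\Omega) \le \lambda_1(\Omega) \le \dots$, repeated according to multiplicity. For the unit ball $D$, Dyda, Kuznetsov and Kwa\'snicki~\cite{dkk2} found very accurate two-sided bounds for these numbers. They also proved in some cases that the eigenfunctions corresponding to $\lambda_1(D)$ are antisymmetric. The general case was settled in~\cite{bbdg,fftw}; see also~\cite{kw}.

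The ball is the extremal set in the Faber--Krahn inequality: if $|\Omega| = |D|$, then
\[
 \delta(\Omega) = \lambda_0(\Omega) - \lambda_0(D) \ge 0 .
\]
We ask how precisely the spectral data of the ball determine the spectrum of $\Omega$ when $\delta(\Omega)$ is small. Such a set may have holes, slits, long tentacles and infinitely many components, so shape derivatives (see~\cite{dfw}) do not apply.

For the Laplace operator, Brasco, De Philippis and Velichkov~\cite{bdv} proved that $|\Omega \sd D|^2 \le C \delta(\Omega)$ after a translation of $\Omega$; a computable constant is given in~\cite{gmr}. Bucur, Lamboley, Nahon and Prunier~\cite{blnp} then found the sharp stability exponents for all eigenvalues, using the regularity theory of a vectorial free boundary problem. Resolvents and eigenfunctions are treated in~\cite{akn}. For $0 < \alpha < 2$, Brasco, Cinti and Vita~\cite{bcv} bounded $|\Omega \sd D|^{3/s}$ by the deficit, and the sharp exponent $2$ was recently reached by Goldman, Novaga and Ruffini~\cite{gnr}. These two results concern the measure of $\Omega \sd D$. By themselves they locate the higher eigenvalues only up to an error of order $\delta^{1/2}$. Here we identify the term of that order and show that the remainder is $O(\delta)$.

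To state the results we need some notation. Let $S$ be the unit sphere. If $f$ is a finite linear combination of eigenfunctions of $D$, the limit
\[
 f^\sharp(\theta) = \lim_{r \to 1^-} \frac{f(r \theta)}{(1 - r)^s}
\]
exists and is continuous on $S$. With a set $\Omega$ we associate a function $h_\Omega \in L^1(S)$ and a quadratic form:
\begin{equation}\label{eq:A}
 h_\Omega(\theta) = \int_0^\infty (\ind_\Omega - \ind_D)(r \theta) \, r^{d - 1} dr , \qquad \A_\Omega(f) = -\Gamma(1 + s)^2 \int_S f^\sharp(\theta)^2 h_\Omega(\theta) \, d\theta .
\end{equation}
We write $G_\Omega$ for the Green operator of $L$ in $\Omega$. The \emph{torsional rigidity}, with a convenient normalisation, is
\[
 T(\Omega) = \kappa^2 \int_\Omega G_\Omega 1(x) \, dx , \qquad \kappa = \frac{2^\alpha \Gamma(1 + s) \Gamma(\frac{d}{2} + s)}{\Gamma(\frac{d}{2})} .
\]
Our main result is the first of the next two theorems, and the second one lists its consequences. In both, $\lambda = \lambda_n(D) = \dots = \lambda_{n+m-1}(D)$ is an arbitrary eigenvalue of the ball, and $m$ is its multiplicity. The constants $C$ and $q_0$ depend only on $d$ and $\alpha$, while $C_n$ depends also on $n$.

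\begin{theorem}\label{th:main}
Every open set of measure $|D|$ has a translate $\Omega$ for which $|\Omega \sd D|^2 \le C \delta(\Omega)$ and the following holds for every eigenvalue $\lambda$ of the ball. If $\gamma_0 \le \dots \le \gamma_{m-1}$ are the eigenvalues of the form $\A_\Omega$ on the eigenspace of $\lambda$, with respect to the $L^2$ norm, then
\begin{equation}\label{eq:main}
 |\lambda_{n+j}(\Omega) - \lambda - \gamma_j| \le C_n \, \delta(\Omega) , \qquad 0 \le j < m .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:cor}
For every open set $\Omega$ with $|\Omega| = |D|$ we have:
\begin{itemize}
\item[(i)] $|\lambda_{n+j}(\Omega) - \lambda| \le C_n \, \lambda_0(\Omega)^{1/2} \delta(\Omega)^{1/2}$ for $0 \le j < m$;
\item[(ii)] $|\lambda_n(\Omega) + \dots + \lambda_{n+m-1}(\Omega) - m \lambda| \le C_n \, \delta(\Omega)$;
\item[(iii)] $\lambda_0(\Omega) \, T(\Omega)^q \le \lambda_0(D) \, T(D)^q$ for all $q \ge q_0$.
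\end{itemize}
\end{theorem}

If $\partial \Omega$ is a small smooth graph over $S$, then $h_\Omega$ is, to first order, the normal displacement, and $\lambda + \gamma_j$ is the approximation given by Hadamard's formula. In general $h_\Omega$ does not see a slit, and it does not see how the mass of $\Omega$ is arranged along a ray. Theorem~\ref{th:main} says that the effect of all such features on any eigenvalue is controlled by their effect on $\lambda_0$.

The bound for $|\Omega \sd D|$ is the theorem of~\cite{gnr}. It comes out of our argument, and we do not claim it as new. To our knowledge, \eqref{eq:main} and parts~(ii) and~(iii) of Theorem~\ref{th:cor} are new for every $\alpha \in (0, 2)$. For the Laplace operator, the three parts of Theorem~\ref{th:cor} are the main results of~\cite{blnp}, and~(iii) had been conjectured in~\cite{bbp}. Part~(ii) shows that the ball minimises $\lambda_0 + \eps (\lambda_n + \dots + \lambda_{n+m-1})$ among open sets of given measure for small $\eps$ of either sign. Our constants are not explicit, because one step uses compactness.

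The exponent in~\eqref{eq:main} and in~(ii) cannot be improved, as the case $n = 0$ shows. Neither can the one in~(i). Indeed, by~\cite{fftw} the eigenspace of $\lambda_1(D)$ is spanned by the functions $x_i f(|x|)$, where $f$ is the ground state in dimension $d + 2$. On this space the matrix of $\A_\Omega$ is $-c \int_S \theta_i \theta_j h_\Omega \, d\theta$, with $c > 0$. Let $\Omega$ be the ellipsoid with semi-axes $e^t, e^{-t}, 1, \dots, 1$. The linearly deformed ground state of $D$, used as a trial function, gives $\delta(\Omega) = O(t^2)$. The even part of $h_\Omega$ is $t (\theta_1^2 - \theta_2^2) + O(t^2)$. Hence $\lambda_1(\Omega) \le \lambda_1(D) - c' |t|$ for small $t$.

The proof rests on an identity which compares a function on $\Omega$ with the dilates of a function on $D$. It is a variant, for a free boundary, of the nonlocal extremal fields of Cabr\'e, Erneta and Felipe-Navarro~\cite{cef}. The trial functions it provides are related to the transplantations of P\'olya and Szeg\H{o}~\cite{ps}. The linearisation of the identity is computed exactly with the help of the following result, which also underlies the bounds in~\cite{dkk2}. Let $\omega(x) = (1 - |x|^2)_+^s$.

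\begin{theorem}[\cite{dkk1}; see Theorem~3 and Proposition~1 in~\cite{dkk2}]\label{th:jacobi}
In the unit ball we have $L(\omega P_k) = \mu_k P_k$ for $k \ge 0$, where
\[
 P_k(x) = {_2F_1}(-k, \tfrac{d}{2} + s + k; \tfrac{d}{2}; |x|^2) , \qquad \mu_k = \kappa \, \frac{(1 + s)_k (\frac{d}{2} + s)_k}{k! \, (\frac{d}{2})_k} .
\]
If $V$ is a homogeneous harmonic polynomial of degree $l$ and $f$ is radial, then $L(V f) = V g$, where $g$ is obtained by applying $L$ to $f$ in dimension $d + 2l$ (Bochner's relation). The same holds for other radial Fourier multipliers. The eigenfunctions of $D$ are finite sums of such products $V f$.
\end{theorem}

Section~\ref{sec:notation} collects notation and auxiliary results. In Section~\ref{sec:torsion} we prove the identity and use it to describe the torsion function of a nearly optimal set. The eigenvalue bounds, and both theorems, are proved in Section~\ref{sec:bounds}.

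\section{Notation}
\label{sec:notation}

The letters $C$, $c$, $p$ denote positive constants which depend only on $d$ and $\alpha$ and may change from line to line. We write $B_r = B(0, r)$ and
\[
 \form(f, g) = \frac{1}{2} \iint K(x - y) (f(x) - f(y)) (g(x) - g(y)) \, dx \, dy , \qquad \form(f) = \form(f, f) .
\]
The closure of $C_c^\infty(\Omega)$ in $H^s(\R^d)$ is denoted by $\dom(\Omega)$, and the corresponding self-adjoint operator by $H_\Omega$. Recall that if $f \in H^s(\R^d)$ and $|f| \le g \in \dom(\Omega)$, then $f \in \dom(\Omega)$. By the inequalities of Sobolev and H\"older,
\begin{equation}\label{eq:sob}
 \|f\|_2^2 \le C \, |\{f \ne 0\}|^{\alpha/d} \, \form(f) .
\end{equation}
The heat kernel of $H_\Omega$ is dominated by that of $L$ in $\R^d$. Therefore at most $C |\Omega| \ell^{d/\alpha}$ eigenvalues lie in $(0, \ell]$, and every linear combination $f$ of the corresponding eigenfunctions satisfies
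\begin{equation}\label{eq:ultra}
 \|f\|_\infty \le C \ell^{d/(2\alpha)} \|f\|_2 .
\end{equation}

The \emph{torsion function} is $u_\Omega = \kappa G_\Omega 1$. It is smooth and positive in $\Omega$, and $u_\Omega \le C |\Omega|^{\alpha/d}$. By Theorem~\ref{th:jacobi}, $u_{B_r}(x) = (r^2 - |x|^2)_+^s$. For $f \in \dom(\Omega)$ we have
\begin{equation}\label{eq:J}
 J(f) := \form(f) - 2 \kappa \int f = \form(f - u_\Omega) - T(\Omega) .
\end{equation}
Let $\Phi(v) = T(D) (v / |D|)^{1 + \alpha/d}$ be the torsional rigidity of a ball of volume $v$. The function $\Phi$ is convex, and a direct calculation gives
\[
 \Phi'(|D|) = \Lambda := 2^\alpha \Gamma(1 + s)^2 .
\]
The Saint-Venant deficit is $\sigma(\Omega) = \Phi(|\Omega|) - T(\Omega) \ge 0$. We will use two known isoperimetric inequalities, both for $|\Omega| = |D|$:
\begin{gather}
 \sum_{k \ge 0} e^{-\lambda_k(\Omega)} \le \sum_{k \ge 0} e^{-\lambda_k(D)} , \label{eq:lutt} \\
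 \inf_{x \in \R^d} |\Omega \sd (x + D)|^{3/s} \le C \sigma(\Omega) . \label{eq:bcv}
\end{gather}
The first is Luttinger's inequality for the stable process, a consequence of the Brascamp--Lieb--Luttinger inequality; see~\cite{bm}. The second is Corollary~1.3 in~\cite{bcv}. Its exponent will play no role.

Let $\F_\ell$ be the span of the eigenfunctions of $D$ with eigenvalues at most $\ell$. By a \emph{profile} we mean $\omega$ or an element of some $\F_\ell$. For a profile $f$, let $\tilde f$ be equal to $L f$ in $D$ and to zero elsewhere, and let
\[
 \|f\|_* = \sup_{x \in D} \bigl( (1 - |x|)^{-s} |f(x)| + (1 - |x|)^{1 - s} |\nabla f(x)| \bigr) .
\]

\begin{lemma}\label{lem:profile}
A profile $f$ is smooth in $D$, and $f(x) / (1 - |x|)^s$ extends continuously to $\overline{D}$. If $f \in \F_\ell$, then $\|f\|_* \le C \ell^p \|f\|_2$. The distribution $L f$ is the locally integrable function $\tilde f - \ind_{\R^d \setminus D} \, K * f$. For $r > 1$ and $\theta \in S$,
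\begin{equation}\label{eq:ext}
 |K * f(r \theta)| \le \frac{C \|f\|_*}{(r - 1)^s} , \qquad \lim_{r \to 1^+} (r - 1)^s K * f(r \theta) = \frac{\Gamma(1 + s)}{\Gamma(1 - s)} \, f^\sharp(\theta) .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~1.1 and Theorem~1.2 in~\cite{ros}, $G_D$ maps $L^\infty(D)$ boundedly into $C^s(\R^d)$, and $G_D g / (1 - |x|)^s$ is H\"older continuous on $\overline{D}$. By Proposition~1.4 there, each further application of $G_D$ gains $2s$ derivatives in the H\"older norms weighted by the distance to the boundary. Thus $\|G_D^N g\|_* \le C \|g\|_\infty$ for some $N = N(\alpha)$. We take $g = H_D^N f$ and use~\eqref{eq:ultra}. Interior smoothness follows by the same bootstrap.

To obtain~\eqref{eq:ext}, rescale the integral by $r - 1$ and use dominated convergence. The limit is $f^\sharp(\theta)$ times
\[
 \int_{y_1 > 0} K(y + e_1) \, y_1^s \, dy = \frac{\Gamma(1 + \alpha) \sin(\pi s)}{\pi} \, B(1 + s, s) = \frac{\Gamma(1 + s)}{\Gamma(1 - s)} .
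\]
It remains to see that $L f$ has no part concentrated on $S$. Let $\chi_t$ be a test function multiplied by a standard cut-off to the $t$-neighbourhood of $S$. Then $|L \chi_t(x)|$ is at most a constant times $t^{-\alpha} (1 + ||x| - 1| / t)^{-1-\alpha}$, and so $\int f \, L \chi_t = O(t^{1 - s}) \to 0$.
\end{proof}

The second part of the next lemma goes back to Bucur~\cite{bucur} in the local case.

\begin{lemma}\label{lem:elem}
We have $\lambda_n(\Omega) \le C_n \lambda_0(\Omega)$. If $\Omega' \subseteq \Omega$, then
\[
 0 \le \lambda_n(\Omega)^{-1} - \lambda_n(\Omega')^{-1} \le C \lambda_n(\Omega)^{d/\alpha} (T(\Omega) - T(\Omega')) .
\]
\end{lemma}

\begin{proof}
By scaling, suppose that $\lambda_0(\Omega) = 1$, and let $\ph$ be a normalised ground state. By Plancherel's theorem, the function $e^{i \xi \cdot x} \ph$ has energy at most $C (1 + |\xi|^\alpha)$, and its inner product with $\ph$ is at most $C |\xi|^{-s}$ in modulus. Using $n + 1$ well-separated frequencies $\xi$ in the min-max principle, we get the first claim.

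The operator $G_\Omega - G_{\Omega'}$ has a nonnegative kernel, with total mass $(T(\Omega) - T(\Omega')) / \kappa^2$. The second claim follows from~\eqref{eq:ultra} and the min-max principle for $G_{\Omega'}$, applied to the span of the first $n + 1$ eigenfunctions of $\Omega$.
\end{proof}

The following nonlocal Kohler-Jobin inequality, and the idea of its proof, are due to Brandolini, de Bonis, Ferone, Piscitelli and Volzone~\cite{bbfpv}. We include an argument which covers all open sets of finite measure.

\begin{lemma}\label{lem:kj}
If $T(\Omega) = T(B_R)$, then $\lambda_0(\Omega) \ge \lambda_0(B_R)$. In particular, $\sigma(\Omega) \le C \delta(\Omega)$ when $|\Omega| = |D|$.
\end{lemma}

\begin{proof}
For $0 \le \mu < \lambda_0(\Omega)$ let $v = (H_\Omega - \mu)^{-1} 1$ and $\Theta(\mu, \Omega) = \int v$. Then $\partial_\mu \Theta = \int v^2$, and $\Theta \to \infty$ as $\mu \to \lambda_0(\Omega)$. Since $\Theta(\mu, B_r) = r^{d + \alpha} \Theta(\mu r^\alpha, D)$, there is a unique radius $r = r(\mu)$ with $\lambda_0(B_r) > \mu$ and $\Theta(\mu, B_r) = \Theta(\mu, \Omega)$. It is a smooth function of $\mu$, and $r(0) = R$. Let $w = (H_{B_r} - \mu)^{-1} 1$. We claim that $\int v^2 \le \int w^2$. This gives $r'(\mu) \le 0$. If $\lambda_0(\Omega) < \lambda_0(B_R)$, then $\Theta(\mu, \Omega) \le \Theta(\mu, B_R)$ would stay bounded as $\mu \to \lambda_0(\Omega)$, which is impossible. The last statement follows by scaling.

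To prove the claim, let $v^*$ be the symmetric decreasing rearrangement of $v$. For $y \in \R^{d+2}$, let $\bar v(y)$ and $\bar w(y)$ be the averages of $v^*$ and $w$ over $B_{|y|} \subset \R^d$. The vector field $x \bar v(|x|) / d$ has divergence $v^*$. Thus, by Bochner's relation with $l = 1$, averaging intertwines $L$ in dimension $d$ with $L$ in dimension $d + 2$, and likewise for $e^{-tL}$. Domination of heat kernels gives
\[
 v \le e^{-tL} v + t + \mu \int_0^t e^{-t' L} v \, dt' .
\]
By Riesz's rearrangement inequality, the same inequality holds for $\bar v$ in $\R^{d+2}$. Hence $L \bar v \le 1 + \mu \bar v$ in the sense of distributions.

In the ball $\{|y| < r\}$ we have $L \bar w = 1 + \mu \bar w$. Outside this ball $\bar v \le \bar w$, because $\int v = \int w$. By the comparison principle for bounded continuous subsolutions (see~\cite{sil}), $\bar v - \bar w \le \mu G (\bar v - \bar w)_+$, where $G$ is the Green operator of this ball. By Bochner's relation, $\|G\|^{-1}$ is an eigenvalue of $B_r \subset \R^d$, so that $\mu \|G\| < 1$. Therefore $\bar v \le \bar w$. Since $v^*$ is a mixture of indicators of centred balls, $\int (v^*)^2 \le \int v^* w \le \|v\|_2 \|w\|_2$.
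\end{proof}

\section{Torsion function}
\label{sec:torsion}

\subsection{Comparison with dilates}

Let $\beta = \alpha/4$. For a function $f$ and $a \in \R$ we write
\[
 f_a(x) = e^{\beta a} f(e^{-a} x) , \qquad \dot f_a(x) = \partial_a f_a(x) .
\]
In $D$ we have
\begin{equation}\label{eq:W}
 W := \dot \omega_0 = \alpha Z \zeta , \qquad Z(x) = (1 - |x|^2)_+^{s - 1} , \qquad \zeta(x) = \tfrac{1}{4} (1 + 3 |x|^2) .
\end{equation}
Thus $\omega_a(x)$ is zero for $a \le \log |x|$ and strictly increasing for larger $a$. Every profile satisfies
\begin{equation}\label{eq:dom}
 |f_a| \le C \|f\|_* \, \omega_a , \qquad |\dot f_a| \le C \|f\|_* \, \dot \omega_a .
\end{equation}

We call a pair $(\Omega, u)$ \emph{admissible} if $\Omega$ is open, $u \in \dom(\Omega)$, $\{u > 0\} = \Omega$ and $\omega_{-1/2} \le u \le \omega_{1/2}$. In this case $B_{1/2} \subset \Omega \subset B_2$. We define $\tau(x)$ by $\omega_{\tau(x)}(x) = u(x)$ if $x \in \Omega$, and by $\tau(x) = \min(\log |x|, 0)$ otherwise. We abbreviate
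\[
 \taui F_a = \int_{\R^d} \int_0^{\tau(x)} F_a(x) \, da \, dx ,
\]
where the inner integral is oriented. The following three quantities measure the distance from $(\Omega, u)$ to $(D, \omega)$:
\begin{align*}
 X & = \form(u) - \form(\omega) - 2 \kappa \taui e^{-3 \beta a} \dot \omega_a + \Lambda \int (\ind_\Omega - \ind_D) |x|^{-s} dx , \\
 Y & = 2 \kappa \taui (1 - e^{-3 \beta a}) \, \dot \omega_a , \qquad M = \Lambda \int (\ind_\Omega - \ind_D) (1 - |x|^{-s}) \, dx .
\end{align*}
Clearly $Y$ is comparable to $\taui a \, \dot \omega_a \ge 0$, and $M$ is comparable to $\int_{\Omega \sd D} |\log |x|| \, dx$. We have $\int \dot \omega_a \, dx \le C$ for $|a| \le 1$. Splitting the integrals at $|a| = \sqrt{Y}$ and at $|\log |x|| = \sqrt{M}$, we find that
\begin{equation}\label{eq:sqrt}
 \int_{\R^d} \biggl| \int_0^{\tau(x)} \dot \omega_a(x) \, da \biggr| dx = \|u - \omega\|_1 \le C \sqrt{Y} , \qquad |\Omega \sd D| \le C \sqrt{M} .
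\end{equation}
Finally, let $e(x, y)$ be the symmetric nonnegative function given for $\tau(y) \le \tau(x)$ by
\begin{equation}\label{eq:e}
 e(x, y) = 2 \iint_{\tau(y) < a < a' < \tau(x)} \dot \omega_{a'}(x) \, \dot \omega_a(y) \, da \, da' .
\end{equation}

\begin{lemma}\label{lem:identity}
Let $(\Omega, u)$ be admissible.
\begin{itemize}
\item[(a)] We have $X \ge \frac{1}{2} \iint K(x - y) e(x, y) \, dx \, dy \ge 0$.
\item[(b)] If $(e^b \Omega, u_b)$ is also admissible, then its quantity $X$ is $e^{(d - s) b}$ times that of $(\Omega, u)$.
\item[(c)] For each $\ell$ there are linear maps $\T_\eps : \F_\ell \to \dom(\Omega)$ such that, as $\eps \to 0^+$,
\begin{align*}
 \|\T_\eps f\|_2^2 & = \|f\|_2^2 + 2 \taui \dot f_a f_a + o(1) , \\
 \form(\T_\eps f) & = \form(f) + 2 \taui e^{-\alpha a} \dot f_a \tilde f_a - \Gamma(1 + s)^2 \int (\ind_\Omega - \ind_D) \frac{f^\sharp(x / |x|)^2}{|x|^s} \, dx + X_\eps(f) + o(1) .
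\end{align*}
Here $|X_\eps(f)| \le C \|f\|_*^2 (X + o(1))$, and all $o(1)$ terms are uniform in $\|f\|_2 \le 1$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\rho$ be a smooth even probability density which is positive exactly on $(-1, 1)$. For a profile $f$, let $f^\eps_a = \int f_{a - \eps b} \, \rho(b) \, db$. Since $f$ is smooth near $0$ and is a finite sum of polynomials times radial functions, $f^\eps_a(x)$ is smooth in $(a, x)$. The bounds~\eqref{eq:dom} are inherited.

Define $\tau_\eps(x)$ by $\omega^\eps_{\tau_\eps(x)}(x) = u(x)$ for $x \in \Omega$, and by $\tau_\eps(x) = \min(\log |x| - \eps, 0)$ otherwise. Then $|\tau_\eps - \tau| \le \eps$. Put
\[
 \T_\eps f(x) = f^\eps_{\tau_\eps(x)}(x) .
\]
We have $\T_\eps \omega = u$ and $|\T_\eps f| \le C \|f\|_* u$. Since $\T_\eps f(x) \to f_{\tau(x)}(x)$ boundedly, the first formula in~(c) holds.

\emph{Step 2.} Let $v = \T_\eps f$ and $\tau_\eps(y) \le \tau_\eps(x)$. Move the parameter $a$ from $0$ to $\tau_\eps(y)$ at both points $x$ and $y$, and then from $\tau_\eps(y)$ to $\tau_\eps(x)$ at $x$ only. The fundamental theorem of calculus gives
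\begin{multline*}
 (v(x) - v(y))^2 - (f^\eps_0(x) - f^\eps_0(y))^2 = 2 \int_0^{\tau_\eps(x)} \dot f^\eps_a(x) (f^\eps_a(x) - f^\eps_a(y)) \, da \\
 + 2 \int_0^{\tau_\eps(y)} \dot f^\eps_a(y) (f^\eps_a(y) - f^\eps_a(x)) \, da + e^\eps_f(x, y) ,
\end{multline*}
where $e^\eps_f$ is defined as in~\eqref{eq:e}, with $f^\eps$ and $\tau_\eps$ in place of $\omega$ and $\tau$. By~\eqref{eq:dom}, $|e^\eps_f| \le C \|f\|_*^2 e^\eps_\omega$.

We integrate against $\frac{1}{2} K(x - y) \ind_{|x - y| > r}$ and let $r \to 0$. For $f = \omega$ we use monotone convergence, and for other profiles dominated convergence. The result is
\begin{equation}\label{eq:epsid}
 \form(\T_\eps f) = \form(f^\eps_0) + 2 \int_{\R^d} \int_0^{\tau_\eps(x)} \dot f^\eps_a(x) \, L f^\eps_a(x) \, da \, dx + X_\eps(f) ,
\end{equation}
where $X_\eps(f) = \frac{1}{2} \iint K e^\eps_f$ and $|X_\eps(f)| \le C \|f\|_*^2 X_\eps(\omega) < \infty$. In particular, $\T_\eps f \in \dom(\Omega)$.

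\emph{Step 3.} We let $\eps \to 0$. Clearly $\form(f^\eps_0) \to \form(f)$. By Lemma~\ref{lem:profile}, $L f_a = e^{-\alpha a} \tilde f_a - \nu_a$, where $\nu_a(x) = K * f_a(x)$ for $a < \log |x|$ and $\nu_a(x) = 0$ otherwise. Accordingly, $L f^\eps_a$ is the sum of the mollifications of these two terms. The first term is bounded, and its contribution to~\eqref{eq:epsid} converges to $2 \taui e^{-\alpha a} \dot f_a \tilde f_a$.

To treat the second one, fix $x$ with $\frac{1}{2} \le |x| \le 2$ and $|x| \ne 1$. Other points do not contribute. Let $a_x = \log |x|$ and $f^\sharp = f^\sharp(x / |x|)$. As $t \to 0^+$,
\[
 f_{a_x + t}(x) = \bigl(|x|^\beta f^\sharp + o(1)\bigr) t^s , \qquad \nu_{a_x - t}(x) = \Bigl( \frac{\Gamma(1 + s)}{\Gamma(1 - s)} \, |x|^{\beta - \alpha} f^\sharp + o(1) \Bigr) t^{-s} ,
\]
and both brackets are bounded uniformly in $x$. The product $\dot f^\eps_a(x) \nu^\eps_a(x)$ vanishes unless $|a - a_x| < \eps$, and it is $O(1/\eps)$. Substitute $a = a_x + \eps b$ and let the derivative in $\dot f^\eps_a$ fall on $\rho$. It follows that $\int_\R \dot f^\eps_a(x) \nu^\eps_a(x) \, da$ converges boundedly to
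\[
 \frac{(f^\sharp)^2}{|x|^s} \, \frac{s \, \Gamma(1 + s)}{\Gamma(1 - s)} \int_0^\infty \! \int_0^\infty t^{s - 1} (t')^{-s} (\rho * \rho)(t + t') \, dt \, dt' = \frac{\Gamma(1 + s)^2}{2} \, \frac{(f^\sharp)^2}{|x|^s} ,
\]
because the double integral equals $\frac{1}{2} B(s, 1 - s)$. For small $\eps$, the oriented interval from $0$ to $\tau_\eps(x)$ covers $(a_x - \eps, a_x + \eps)$ positively if $x \in \Omega \setminus D$ and negatively if $x \in D \setminus \Omega$. Otherwise it misses this interval. This proves the second formula in~(c) for every profile. Uniformity is automatic for quadratic forms on a finite-dimensional space.

For $f = \omega$ we have $\tilde f = \kappa \ind_D$ and $f^\sharp = 2^s$, so the formula says that $X_\eps(\omega) \to X$. This gives the bound for $X_\eps(f)$. It also gives~(a), by Fatou's lemma. Finally, the region of integration in $e^\eps_\omega(x, y)$ can be described by the inequalities $a < a'$, $\omega^\eps_a(y) > u(y)$ and $\omega^\eps_{a'}(x) < u(x)$. These do not refer to the value $a = 0$. A change of variables therefore proves~(b) for $X_\eps(\omega)$, and hence for $X$.
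\end{proof}

\subsection{The linearised problem}

When $\tau$ is small and smooth, we expect $X \approx Q(\tau)$ and $Y \approx k \int_D W \tau^2$, where
\[
 Q(\psi) = \frac{1}{2} \int_D \int_D K(x - y) W(x) W(y) (\psi(x) - \psi(y))^2 \, dx \, dy , \qquad k = \tfrac{3}{4} \alpha \kappa .
\]

\begin{lemma}\label{lem:linear}
Let $U$ be harmonic in $D$, with $U(0) = 0$ and $\nabla U(0) = 0$. If $\psi = U / \zeta$ satisfies $\int_D W \psi^2 < \infty$, then
\[
 Q(\psi) \ge \frac{13}{12} \, k \int_D W \psi^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $Q(\psi) < \infty$. Both forms are nonnegative and rotation invariant, so the components of $\psi$ corresponding to spherical harmonics of different degrees are orthogonal for both. It therefore suffices to consider $U = V$, a homogeneous harmonic polynomial of degree $l \ge 2$, such that $V^2$ has mean one on $S$.

By Theorem~\ref{th:jacobi}, $L(V (t - |x|^2)_+^s)$ does not depend on $t$ in the region $|x|^2 < t$. Differentiating in $t$, we get $L(Z V) = 0$ in $D$, and similarly $L Z = 0$. Since $W = \alpha Z - \frac{3}{4} \alpha \omega$ and $W \psi = \alpha Z V$, we have $L W = -k$ and $L(W \psi) = 0$ in $D$. Hence, for $x \in D$,
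\[
 \int_D K(x - y) W(y) (\psi(x) - \psi(y))^2 dy = 2 \psi L(W \psi) - \psi^2 L W - L(W \psi^2) = k \psi^2 - L(W \psi^2) .
\]
We multiply by $W$ and integrate. In the last term, $W \psi^2$ can be replaced by its average over rotations, which is
\[
 \frac{\alpha Z |x|^{2l}}{\zeta} = \alpha Z - \omega g , \qquad g = \alpha \, \frac{1 - |x|^{2l} / \zeta}{1 - |x|^2} .
\]
Here $g$ is an analytic function of $|x|^2 \in [0, 1]$, with boundary value $g(1) = \alpha (l - \frac{3}{4})$. Since $\int \omega L(\omega g) = \kappa \int \omega g$, we obtain
\begin{equation}\label{eq:Q}
 2 Q(\psi) = k \int_D W \psi^2 + \int_D W L(\omega g) = 2 k \int_D W \psi^2 + \alpha \int_D Z L(\omega g) - \alpha k \int_D Z .
\end{equation}

We claim that $\int_D Z L(\omega g) = \kappa g(1) \int_D Z$. The expansion of $g$ in the Jacobi polynomials $P_j$ converges geometrically, so it is enough to check this for $g = P_j$. Under the normalised measure $Z \, dx$, the variable $|x|^2$ has the beta distribution with parameters $\frac{d}{2}$ and $s$. The Chu--Vandermonde identity thus gives
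\[
 \frac{\int_D Z P_j}{\int_D Z} = {_2F_1}(-j, \tfrac{d}{2} + s + j; \tfrac{d}{2} + s; 1) = \frac{(-1)^j j!}{(\frac{d}{2} + s)_j} , \qquad P_j(1) = \frac{(-1)^j (1 + s)_j}{(\frac{d}{2})_j} .
\]
The claim now follows from the formula for $\mu_j$ in Theorem~\ref{th:jacobi}. Consequently, \eqref{eq:Q} reads
\[
 Q(\psi) - k \int_D W \psi^2 = \frac{\alpha^2 \kappa}{2} \Bigl(l - \frac{3}{2}\Bigr) \int_D Z \ge \frac{\alpha^2 \kappa}{4} \int_D Z .
\]
On the other hand, $k \int_D W \psi^2 \le 3 \alpha^2 \kappa \int_D Z$, because $\zeta \ge \frac{1}{4}$.
\end{proof}

\subsection{Sets between two close balls}

\begin{lemma}\label{lem:local}
There is $\eta_0 > 0$ with the following property. Suppose that $\Omega$ is open, $B_{e^{-\eta_0}} \subseteq \Omega \subseteq B_{e^{\eta_0}}$, and $u = u_\Omega$ satisfies $u(0) = 1$ and $\nabla u(0) = 0$. Then $(\Omega, u)$ is admissible, and $X + Y + M \le C \sigma(\Omega)$.
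\end{lemma}

\begin{proof}
Let $B_{e^{-\eta}} \subseteq \Omega \subseteq B_{e^\eta}$. Since $\omega_{a + b} \ge e^{\beta b} \omega_a$ for $b \ge 0$, comparison with the torsion functions of the two balls gives $\omega_{-4\eta} \le u \le \omega_{4\eta}$. Thus $|\tau| \le 4 \eta$, and the pair is admissible if $\eta \le \frac{1}{8}$. By~\eqref{eq:J} and the convexity of $\Phi$,
\[
 X - Y + M = J(u) - J(\omega) + \Lambda (|\Omega| - |D|) = T(D) + \Lambda (|\Omega| - |D|) - T(\Omega) \le \sigma(\Omega) .
\]
It therefore suffices to prove that $Y \le \frac{24}{25} X$ when $\eta$ is small. Suppose, to the contrary, that $Y_j > \frac{24}{25} X_j$ for a sequence of sets $\Omega_j$ with $\eta_j \to 0^+$. Let $z_j = (u_j - \omega) / \sqrt{Y_j}$. By~\eqref{eq:sqrt}, $\|z_j\|_1 \le C$.

\emph{Step 1. The limit.} Let $r_j = e^{-2 \eta_j}$. We have $L z_j = 0$ in a neighbourhood of the closure of $B_{r_j}$. By M.~Riesz's formula for the Poisson kernel (see~\cite{landkof}), for $|x| < r_j$,
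\[
 (r_j^2 - |x|^2)^{1 - s} z_j(x) = c \int_{|y| > r_j} \frac{r_j^2 - |x|^2}{|x - y|^d} \, \frac{z_j(y)}{(|y|^2 - r_j^2)^s} \, dy .
\]
If the numerator $r_j^2 - |x|^2$ is replaced by $|y|^2 - |x|^2$, the right-hand side becomes a harmonic function of $x$. As $z_j$ vanishes outside $B_{e^{\eta_j}}$, this replacement makes an error of order $\eta_j^{1 - s} \|z_j\|_1$ in $C^1$ on compact subsets of $D$. The resulting harmonic functions are locally bounded in $L^1$. Along a subsequence, $z_j$ therefore converges in $C^1_{\mathrm{loc}}(D)$ to $\alpha Z U$, where $U$ is harmonic. (Limits of this form are familiar from~\cite{hmissi}.)

The normalisation of $u_j$ gives $U(0) = 0$ and $\nabla U(0) = 0$. On compact subsets of $D$ we have $u_j - \omega = (W + o(1)) \tau_j$, and so $\tau_j / \sqrt{Y_j} \to \psi = U / \zeta$ locally uniformly. By Lemma~\ref{lem:identity}(a) and the definition of $Y$,
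\begin{equation}\label{eq:limit}
 Q(\psi) \le \liminf_{j \to \infty} \frac{X_j}{Y_j} \le \frac{25}{24} , \qquad k \int_D W \psi^2 \le 1 .
\end{equation}

\emph{Step 2. No loss at the boundary.} Fix $t \in (0, \frac{1}{4})$, take $j$ so large that $\eta_j$ is much smaller than $t$, and drop the index $j$. Let
\[
 A = \{1 - t < |x| < 1 + t\} , \qquad A' = \{1 - 2t < |y| < 1 - t\} , \qquad I(x) = \int_0^{\tau(x)} a \, \dot \omega_a(x) \, da .
\]
Note that $I(x) = 0$ for $|x| \ge 1 + t$. For $y \in A'$ and $|a| \le 4 \eta$ we have $\dot \omega_a(y) \ge c t^{s - 1}$. Hence, for either sign of $\tau(x) - \tau(y)$,
\[
 e(x, y) \ge c t^{s - 1} \int_{\tau(y)}^{\tau(x)} (a - \tau(y)) \, \dot \omega_a(x) \, da .
\]
If $a$ lies between $0$ and $\tau(x)$ and $|a| > 2 |\tau(y)|$, then $a$ lies between $\tau(y)$ and $\tau(x)$, and $|a| \le 2 |a - \tau(y)|$. It follows that
\[
 I(x) \le C t^{1 - s} e(x, y) + 2 |\tau(y)| \int_{-2 |\tau(y)|}^{2 |\tau(y)|} \dot \omega_a(x) \, da .
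\]
We integrate over the pairs $(x, y) \in A \times A'$ with $|x - y| \le 4t$. For each $x$, the admitted points $y$ have measure at least $c t^d$. On these pairs $K(x - y) \ge c t^{-d-\alpha}$, and the integral of $\dot \omega_a$ over a ball of radius $4t$ is at most $C t^{d - 1 + s}$. By Lemma~\ref{lem:identity}(a),
\[
 \int_A I \le C t^{1 + s} X + C t^{s - 1} \int_{A'} \tau^2 \le C t^{1 + s} X + C \int_{A'} W \tau^2 .
\]
We divide by $Y_j$ and let $j \to \infty$. The part of $Y_j / Y_j = 1$ which comes from $|x| \le 1 - t$ converges to $k \int_{B_{1-t}} W \psi^2$, and so
\[
 1 \le k \int_{B_{1 - t}} W \psi^2 + C t^{1 + s} + C \int_{A'} W \psi^2 .
\]
Letting $t \to 0$, we find that $k \int_D W \psi^2 = 1$. By Lemma~\ref{lem:linear}, $Q(\psi) \ge \frac{13}{12}$, which contradicts~\eqref{eq:limit}.
\end{proof}

\subsection{General sets}

We now remove the assumption that $\Omega$ lies between two balls. We will use De Giorgi's iteration lemma in the following form. Let $F \ge 0$ be nonincreasing on $[r_0, r_1]$, and suppose that $F(r + t) \le C t^{-p} F(r)^{1 + c}$ there. If $F(r_0)$ is small enough, in terms of $C$, $c$, $p$ and $r_1 - r_0$, then $F(r_1) = 0$.

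\begin{proposition}\label{prop:reduction}
There is $\sigma_0 > 0$ with the following property. If $|\Omega| = |D|$ and $\sigma = \sigma(\Omega) \le \sigma_0$, then, after a translation of $\Omega$, we have $|\Omega \sd D| \le C \sqrt{\sigma}$, and there is an admissible pair $(\Omega', u)$ such that $|\Omega'| = |D|$ and
\[
 X + Y + M \le C \sigma , \qquad \|h_\Omega - h_{\Omega'}\|_{L^1(S)} \le C \sigma , \qquad |\lambda_n(\Omega) - \lambda_n(\Omega')| \le C_n \sigma \quad (n \ge 0) .
\]
\end{proposition}

\begin{proof}
We fix a small $\eta > 0$, depending on $\eta_0$, and then choose $\sigma_0$ small. By~\eqref{eq:bcv}, we may assume that $|\Omega \sd D|$ is as small as we wish. In particular, $\frac{3}{4} \Lambda \le \Phi' \le 2 \Lambda$ on the range of volumes which occur below.

\emph{Step 1. Cutting off the outer part.} We claim that for some $r \in [1, 1 + \eta]$,
\begin{equation}\label{eq:outer}
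 T(\Omega) - T(\Omega \cap B_r) \le \tfrac{1}{2} \Lambda \, |\Omega \setminus B_r| .
\end{equation}
Let $v = u_\Omega$ and $F(r) = \int_{|x| > r} v$. Let $\chi$ be the radial function equal to $0$ in $B_r$, equal to $1$ outside $B_{r + t}$, and linear in between. By~\eqref{eq:J} with $f = v (1 - \chi)$, and since $v \le C$,
\begin{align*}
 T(\Omega) - T(\Omega \cap B_{r + t}) \le \form(v \chi) & = \kappa \int v \chi^2 + \frac{1}{2} \iint K(x - y) v(x) v(y) (\chi(x) - \chi(y))^2 \\
 & \le C t^{-\alpha} F(r) .
\end{align*}
By~\eqref{eq:sob}, also $F(r + t) \le \int v \chi \le C |\Omega \setminus B_r|^{1/2 + s/d} (t^{-\alpha} F(r))^{1/2}$. If~\eqref{eq:outer} fails for all $r$ in the given range, then $|\Omega \setminus B_{r + t}| \le C t^{-\alpha} F(r)$, and therefore
\[
 F(r + 2t) \le C (t^{-\alpha} F(r))^{1 + s/d} .
\]
As $F(1) \le C |\Omega \setminus D|$ is small, $F(1 + \frac{\eta}{2}) = 0$. Then the left-hand side of~\eqref{eq:outer} vanishes for $r = 1 + \eta$, a contradiction.

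Let $\Omega_1 = \Omega \cap B_r$, with $r$ as in~\eqref{eq:outer}. Then $0 \le \sigma(\Omega_1) \le \sigma - \frac{1}{4} \Lambda |\Omega \setminus \Omega_1|$. Thus both $|\Omega \setminus \Omega_1|$ and $T(\Omega) - T(\Omega_1)$ are at most $C \sigma$.

\emph{Step 2. Filling the holes.} We claim that for some $r \in [1 - \eta, 1 - \frac{\eta}{2}]$,
\begin{equation}\label{eq:inner}
 T(\Omega_1 \cup B_r) - T(\Omega_1) \ge 4 \Lambda \, |B_r \setminus \Omega_1| .
\end{equation}
Now let $v = u_{\Omega_1}$. For $r \le 1$, let $z_r = (u_{B_r} - v)_+$ and $F(r) = |\{z_r > 0\}|$, so that $F(r) \ge |B_r \setminus \Omega_1|$. Since $\form(u_{B_r}, z_r) = \kappa \int z_r$, we have
\[
 T(\Omega_1 \cup B_r) - T(\Omega_1) \ge J(v) - J(v + z_r) = 2 \form(u_{B_r} - v, z_r) - \form(z_r) \ge \form(z_r) .
\]
On the set $\{z_{r - t} > 0\}$ we have $z_r \ge u_{B_r} - u_{B_{r - t}} \ge c t$. Hence, by~\eqref{eq:sob},
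\[
 F(r - t) \le C t^{-2} F(r)^{\alpha/d} \form(z_r) .
\]
We have $\form(z_1) \le \sigma(\Omega_1) + 2 \Lambda |D \setminus \Omega_1|$, and so $F(1 - \frac{\eta}{2})$ is small. If~\eqref{eq:inner} fails for all $r$ in the given range, then $\form(z_r) \le 4 \Lambda F(r)$ there. The iteration lemma, applied in the direction of decreasing $r$, gives $F(1 - \eta) = 0$. Then~\eqref{eq:inner} holds for $r = 1 - \eta$, a contradiction.

Let $\Omega_2 = \Omega_1 \cup B_r$, with $r$ as in~\eqref{eq:inner}. Then $0 \le \sigma(\Omega_2) \le \sigma(\Omega_1) - \frac{1}{2} (T(\Omega_2) - T(\Omega_1))$. Thus both $T(\Omega_2) - T(\Omega_1)$ and $|\Omega_2 \setminus \Omega_1|$ are at most $C \sigma$.

Altogether, $B_{1 - \eta} \subseteq \Omega_2 \subseteq B_{1 + \eta}$, $\sigma(\Omega_2) \le \sigma$ and $|\Omega \sd \Omega_2| \le C \sigma$. Since $\lambda_0(\Omega) T(\Omega) \le \kappa^2 |\Omega|$, the number $\lambda_0(\Omega)$ is bounded. By Lemma~\ref{lem:elem}, $\lambda_n(\Omega)$ and $\lambda_n(\Omega_2)$ are at most $C_n$. Applying that lemma to $\Omega_1 \subseteq \Omega$ and to $\Omega_1 \subseteq \Omega_2$, we get $|\lambda_n(\Omega) - \lambda_n(\Omega_2)| \le C_n \sigma$.

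\emph{Step 3. Normalisation.} By comparison with the two balls, $u_{\Omega_2}$ attains its maximum $1 + O(\eta)$ at a point $x_0$ with $|x_0| \le C \sqrt{\eta}$. We translate all sets so that $x_0 = 0$. Let $\Omega_3$ be the dilate of $\Omega_2$ for which $u_{\Omega_3}(0) = 1$. If $\eta$ is small enough, Lemma~\ref{lem:local} applies to $\Omega_3$. It gives $X + Y + M \le C \sigma$ for the pair $(\Omega_3, u_{\Omega_3})$.

Choose $b$ so that $\Omega' = e^b \Omega_3$ has measure $|D|$, and let $u = (u_{\Omega_3})_b$. By~\eqref{eq:sqrt}, $|b| \le C \sqrt{\sigma}$, and the pair $(\Omega', u)$ is admissible when $\eta$ and $\sigma_0$ are small. By Lemma~\ref{lem:identity}(b), it satisfies $X \le C \sigma$. The quantity $Y$ is comparable to the integral of $|a| \dot \omega_a(x)$ over the symmetric difference of the sets $\{(x, a) : \omega_a(x) < u(x)\}$ and $\{a < 0\}$. Up to bounded factors, the dilation amounts to replacing $|a|$ by $|a + b|$ and $\{a < 0\}$ by $\{a < -b\}$. Considering separately $|a| > 2 |b|$ and $|a| \le 2 |b|$, we see that the new value of $Y$ is at most $C (\sigma + b^2)$. The same argument applies to $M$.

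Finally, $\Omega' = R \, \Omega_2$, where $R = (|D| / |\Omega_2|)^{1/d} = 1 + O(\sigma)$. Hence $\lambda_n(\Omega') = R^{-\alpha} \lambda_n(\Omega_2)$ and $h_{\Omega'} + \frac{1}{d} = R^d (h_{\Omega_2} + \frac{1}{d})$. Moreover, $\|h_\Omega - h_{\Omega_2}\|_{L^1(S)} \le |\Omega \sd \Omega_2|$ and $|\Omega_2 \sd D| \le C |\Omega' \sd D| + C \sigma \le C \sqrt{\sigma}$. The remaining assertions follow.
\end{proof}

\section{Bounds for the eigenvalues}
\label{sec:bounds}

In Sections~\ref{sec:upper} and~\ref{sec:lower}, $(\Omega', u)$ and $\sigma$ are as in Proposition~\ref{prop:reduction}, and $\gamma'_0 \le \dots \le \gamma'_{m-1}$ are the eigenvalues of $\A_{\Omega'}$ on the eigenspace of $\lambda$. We denote by $\ell_1 < \ell_2 < \dots$ the distinct eigenvalues of the ball, and we let
\[
 S_i = \sum_{k \, : \, \lambda_k(D) \le \ell_i} (\lambda_k(\Omega') - \lambda_k(D)) , \qquad S_0 = 0 .
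\]
Since $B_{1/2} \subset \Omega'$, we have $\lambda_k(\Omega') \le 2^\alpha \lambda_k(D)$, and so $|S_i| \le C \ell_i^p$.

If $\ph_1, \dots, \ph_m$ is an orthonormal basis of an eigenspace of $D$, then $\sum_j (\ph_j^\sharp)^2$ is rotation invariant, hence constant on $S$. Furthermore, $\int_S h_{\Omega'} = |\Omega'| - |D| = 0$. Therefore
\begin{equation}\label{eq:trace}
 \gamma'_0 + \dots + \gamma'_{m-1} = 0 .
\end{equation}
The same is true for $\A_\Omega$ whenever $|\Omega| = |D|$.

\subsection{Upper bounds}
\label{sec:upper}

We apply the Rayleigh--Ritz method in the range of $\T_\eps$. Fix $\ell = \ell_i$ and define an operator $\B$ on $\F_\ell$ by
\[
 \langle \B f, g \rangle = \taui \dot f_a \, g_a .
\]
By Lemma~\ref{lem:profile}, \eqref{eq:dom} and~\eqref{eq:sqrt}, the norms of $\B$ and of $\A_{\Omega'}$ on $\F_\ell$ are at most $C \ell^p \sqrt{\sigma}$. In Lemma~\ref{lem:identity}(c) we have $\tilde f = H_D f \in \F_\ell$. Replacing $e^{-\alpha a}$ and $|x|^{-s}$ by $1$ in that formula makes errors of at most $C \ell^p Y \|f\|_2^2$ and $C \ell^p M \|f\|_2^2$, respectively. Thus, up to terms which vanish as $\eps \to 0$,
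\begin{align*}
 \|\T_\eps f\|_2^2 & = \|f\|_2^2 + 2 \langle \B f, f \rangle , \\
 \form(\T_\eps f) & = \langle H_D f, f \rangle + 2 \langle \B f, H_D f \rangle + \A_{\Omega'}(f) + O(\ell^p \sigma) \|f\|_2^2 .
\end{align*}
The substitution $f = g - \B g$ cancels the terms which are linear in $\B$. If $\ell^p \sqrt{\sigma} \le c$, with $p$ large and $c$ small, then for $\|g\|_2 = 1$,
\begin{align*}
 \|\T_\eps (g - \B g)\|_2^2 & = 1 + O(\ell^p \sigma) + o(1) , \\
 \form(\T_\eps (g - \B g)) & = \langle H_D g, g \rangle + \A_{\Omega'}(g) + O(\ell^p \sigma) + o(1) .
\end{align*}
Let $\lambda^*_0 \le \lambda^*_1 \le \dots$ be the eigenvalues of the form $\langle H_D g, g \rangle + \A_{\Omega'}(g)$ on $\F_\ell$. The min-max principle gives
\begin{equation}\label{eq:rr}
 \lambda_k(\Omega') \le \lambda^*_k + C \ell^p \sigma , \qquad 0 \le k < \dim \F_\ell .
\end{equation}

We draw two conclusions. First, the trace of $\A_{\Omega'}$ on $\F_\ell$ is zero by~\eqref{eq:trace}, and $\dim \F_\ell \le C \ell^{d/\alpha}$. Summing~\eqref{eq:rr} over $k$, we get
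\begin{equation}\label{eq:sum}
 S_i \le C \ell_i^p \sigma \qquad \text{for all } i \ge 1 .
\end{equation}
When the smallness condition above fails, \eqref{eq:sum} follows, with a larger $p$, from the bound $|S_i| \le C \ell_i^p$.

Second, take $\ell = \lambda$. First-order perturbation theory for symmetric matrices gives $\lambda^*_{n+j} = \lambda + \gamma'_j + O(\|\A_{\Omega'}\|^2)$, with a constant depending on $n$. Hence
\begin{equation}\label{eq:upper}
 \lambda_{n+j}(\Omega') \le \lambda + \gamma'_j + C_n \sigma , \qquad 0 \le j < m .
\end{equation}
Again this is trivial when the smallness condition fails, because then $\sigma$ is bounded below in terms of $n$.

\subsection{Lower bounds}
\label{sec:lower}

No new trial functions are needed. By the convexity of the exponential function and~\eqref{eq:lutt},
\[
 0 \le \sum_{k \ge 0} \bigl(e^{-\lambda_k(D)} - e^{-\lambda_k(\Omega')}\bigr) \le \sum_{k \ge 0} e^{-\lambda_k(D)} (\lambda_k(\Omega') - \lambda_k(D)) = \sum_{i \ge 1} (e^{-\ell_i} - e^{-\ell_{i+1}}) S_i .
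\]
Summation by parts is justified by the polynomial growth of $S_i$. By~\eqref{eq:sum}, the positive terms of the last series add up to at most
\[
 C \sigma \sum_{i \ge 1} (e^{-\ell_i} - e^{-\ell_{i+1}}) \ell_i^p \le C \sigma \int_0^\infty e^{-t} t^p \, dt .
\]
Since the whole series is nonnegative, each of its terms is at least $-C \sigma$. Consequently, $|S_i| \le C_i \sigma$ for every $i$. If $\lambda = \ell_i$, then, by~\eqref{eq:trace},
\[
 \sum_{j = 0}^{m - 1} (\lambda_{n+j}(\Omega') - \lambda - \gamma'_j) = S_i - S_{i-1} \ge -C_n \sigma .
\]
By~\eqref{eq:upper}, each summand is at most $C_n \sigma$. Therefore
\begin{equation}\label{eq:twosided}
 |\lambda_{n+j}(\Omega') - \lambda - \gamma'_j| \le C_n \sigma , \qquad 0 \le j < m .
\end{equation}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $\sigma(\Omega) \le \sigma_0$, and translate $\Omega$ as in Proposition~\ref{prop:reduction}. The translation does not depend on $n$. By~\eqref{eq:A}, $|\gamma_j - \gamma'_j| \le C_n \|h_\Omega - h_{\Omega'}\|_{L^1(S)}$. Thus Proposition~\ref{prop:reduction} and~\eqref{eq:twosided} give
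\begin{equation}\label{eq:final}
 |\Omega \sd D|^2 \le C \sigma(\Omega) , \qquad |\lambda_{n+j}(\Omega) - \lambda - \gamma_j| \le C_n \sigma(\Omega) .
\end{equation}
It remains to apply Lemma~\ref{lem:kj}.

If $\sigma(\Omega) > \sigma_0$, then $\delta(\Omega) \ge c$ by the same lemma, and any translate will do. Indeed, $|\Omega \sd D|$ and $|\gamma_j|$ are bounded, while $\lambda_{n+j}(\Omega) \le C_n \lambda_0(\Omega) \le C_n \delta(\Omega)$ by Lemma~\ref{lem:elem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cor}]
Part~(i) follows from~\eqref{eq:main}, because $|\gamma_j| \le C_n |\Omega \sd D| \le C_n \delta(\Omega)^{1/2}$ and $\delta(\Omega) \le \lambda_0(\Omega)$. Part~(ii) follows from~\eqref{eq:main} and the fact that $\gamma_0 + \dots + \gamma_{m-1} = 0$.

For part~(iii), suppose first that $\sigma(\Omega) \le \sigma_0$. The eigenvalue $\lambda_0(D)$ is simple, so that $\gamma_0 = 0$ for $n = 0$, and~\eqref{eq:final} gives $\delta(\Omega) \le C \sigma(\Omega)$. Hence, for $q$ large enough,
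\[
 \frac{\lambda_0(\Omega)}{\lambda_0(D)} \le 1 + C \sigma(\Omega) \le \Bigl(1 + \frac{\sigma(\Omega)}{T(D)}\Bigr)^q \le \Bigl(\frac{T(D)}{T(\Omega)}\Bigr)^q .
\]
If $\sigma(\Omega) > \sigma_0$, then $\lambda_0(\Omega) T(\Omega)^q \le \kappa^2 |D| \, (T(D) - \sigma_0)^{q - 1}$, which is less than $\lambda_0(D) T(D)^q$ for large $q$.
\end{proof}

\end{document}
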